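\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,indentfirst}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}[1][Proof]{\par\noindent\textbf{#1.} }
\newcommand{\fim}{\hfill$\blacksquare$\par\medskip}

\title{A short proof of local well-posedness below $L^2$\\
for the ``good'' Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Farah's theorem that the ``good''
Boussinesq equation on the line is locally well-posed in $H^s$ for $s>-1/4$.
One pointwise inequality reduces the bilinear estimate, in its whole range, to
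an elementary $L^2$ product estimate.
\end{abstract}

\section{Introduction}

This note concerns the initial value problem for the ``good'' Boussinesq equation
\begin{equation}\label{GB}
\left\{
\begin{array}{l}
u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0,\quad x\in\R,\ t>0,\\
u(0)=\phi,\quad u_t(0)=\psi_x,
\end{array}\right.
\end{equation}
a linearly stable relative of Boussinesq's water wave model. We write
$\jb{\xi}=1+|\xi|$ and $\|f\|_{H^s}=\|\jb{\xi}^s\widehat f\|_{L^2}$, and we
measure the data $\Phi=(\phi,\psi)$ by
\[
\|\Phi\|_s=\|\phi\|_{H^s}+\|\psi\|_{H^{s-1}}.
\]

Local well-posedness was proved by Bona and Sachs \cite{BS} for regular data and
by Linares \cite{L} for $s=0$. Farah \cite{F} reached $s>-1/4$ by adapting the
work of Kenig, Ponce and Vega \cite{KPV} on quadratic Schr\"odinger equations,
which uses Bourgain's Fourier restriction norms \cite{B}. With modified norms,
Kishimoto and Tsugawa \cite{KT} obtained $s>-1/2$, and Kishimoto \cite{K}
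obtained $s=-1/2$ together with ill-posedness below that index. Small-data
global results at $s=-1/2$ are due to Harrop-Griffiths \cite{HG} and to Chen and
Shan \cite{CS}. Versions of Farah's bilinear estimate have been proved for the
circle \cite{FS}, the half-line \cite{CT} and higher dimensions \cite{GW}.

Our purpose is to simplify the proof of the well-posedness theorem of \cite{F}.
We do not treat $s\le-1/4$, nor the ill-posedness statements of \cite{F} for
$s<-2$. The function spaces are those of \cite{F}; their periodic version goes
back to Fang and Grillakis \cite{FG}.

\begin{defi}
Let $\gamma(\xi)=\sqrt{\xi^2+\xi^4}$, and let $\widetilde u$ be the Fourier
transform of $u$ in $(t,x)$. Then $X_{s,b}$ is the completion of
$\mathcal S(\R^2)$ in the norm
\[
\|u\|_{X_{s,b}}=
\|\jb{|\tau|-\gamma(\xi)}^b\jb{\xi}^s\,\widetilde u\|_{L^2_{\tau,\xi}}.
\]
For $b>1/2$, $X^T_{s,b}$ consists of the restrictions to $[0,T]$ of elements of
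$X_{s,b}$, normed by the infimum over all extensions.
\end{defi}

Put $D=-i\partial_x$. The nonlinearity enters Duhamel's formula through the
operator $M=m(D)$, where
\begin{equation}\label{m}
m(\xi)=\frac{\xi^2}{\gamma(\xi)}=\frac{|\xi|}{\sqrt{1+\xi^2}}\le\min\{1,|\xi|\}.
\end{equation}

The following statements contain Theorems 1.1--1.3 of \cite{F}. The third is the
main one.

\begin{theo}\label{T1}
If $1/4<a<1/2<b$ and $s\ge-a/2$, then
\begin{equation}\label{BE}
\|M(uv)\|_{X_{s,-a}}\le c\,\|u\|_{X_{s,b}}\|v\|_{X_{s,b}}
\end{equation}
for all $u,v\in X_{s,b}$, with $c$ depending only on $a$ and $b$.
\end{theo}

\begin{theo}\label{T2}
Whatever $a,b\in\R$ are, \eqref{BE} is false for $s<-a/2$. In particular it is
false when $s\le-1/4$ and $a<1/2$.
\end{theo}

\begin{theo}\label{T3}
Let $s>-1/4$, $1/2<b<\min\{3/4,1+2s\}$ and $R>0$. There is $T=T(s,b,R)\in(0,1]$
with the following properties.
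\begin{enumerate}
\item[$(i)$] If $\|\Phi\|_s\le R$, then \eqref{GB} has a solution
$u\in C([0,T]:H^s)\cap X^T_{s,b}$, and it is the only solution in $X^T_{s,b}$.
\item[$(ii)$] For every $s'\ge s$ and $R'>0$, the map $\Phi\mapsto u$ is
Lipschitz from the set
\[
\mathcal D=\{\Phi:\ \|\Phi\|_s\le R,\ \|\Phi\|_{s'}\le R'\},
\]
with the distance given by $\|\cdot\|_{s'}$, into
$C([0,T]:H^{s'})\cap X^T_{s',b}$.
\end{enumerate}
\end{theo}

As in \cite{F}, a solution means a solution of the integral equation
\eqref{INT} below. Given $\Phi_0\in H^{s'}\times H^{s'-1}$, take
$R=\|\Phi_0\|_s+1$ and $R'=\|\Phi_0\|_{s'}+1$. Then $\mathcal D$ contains the
unit ball about $\Phi_0$, and $T$ does not depend on $s'$ or $R'$. This is the
form in which Lipschitz dependence and persistence of regularity are stated in
\cite{F}.

The proof of \eqref{BE} in \cite{F} reduces six sign configurations to two,
divides these into ten regions, and bounds five different weighted integrals.
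We keep the absolute values $|\tau|$ and $|\xi|$ throughout. The triangle
inequality then shows, for all signs and frequencies at once, that the entire
spatial multiplier is bounded by the modulation weights (Lemma \ref{pointwise}).
What is left is a single $L^2$ estimate without spatial weights (Lemma
\ref{product}). Theorem \ref{T3} then follows from one contraction argument,
which covers all $s'\ge s$.

The simplification comes from Lemma \ref{pointwise}; the other tools are known.
Paying for derivatives with the largest modulation and then applying a
space-time estimate is the method of \cite{B} and \cite{GTV}. The closest
earlier argument we know for \eqref{GB} is \cite[Section 4]{K}, which combines
Bourgain's $L^4$ estimate with a modified norm and a decomposition into five
regions, and reaches $s>-1/2$. Lemma \ref{product} is a form of that $L^4$
estimate and follows from \cite[Lemma 3.1]{K}; for the conjugation symmetry used
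in its proof see also \cite{T}. The linear estimates are those of
\cite{G,GTV,F}, and submultiplicative Fourier weights, which we use for
persistence, are a familiar device. We prove all of these facts below, so that
no result from the references is assumed.

Section 2 contains the linear estimates. Theorems \ref{T1}, \ref{T2} and
\ref{T3} are proved in Sections 3, 4 and 5, in that order.

\section{Preliminary results}

We write $A\lesssim B$ for $A\le cB$, and $A\sim B$ if also $B\lesssim A$. The
integral form of \eqref{GB} is
\begin{equation}\label{INT}
u=V\Phi+B(u,u),
\end{equation}
where
\[
V\Phi(t)=\cos(t\gamma(D))\phi+\frac{\sin(t\gamma(D))}{\gamma(D)}\psi_x,
\qquad
B(u,v)(t)=\int_0^t\sin((t-t')\gamma(D))\,M(uv)(t')\,dt'.
\]
For rough $u,v$ the map $B$ is defined by continuity, as explained in Section 5.
Fix $\theta\in C_0^\infty((-2,2))$ with $\theta=1$ on $[-1,1]$, and set
$\theta_T(t)=\theta(t/T)$. In this section $0\le a<1/2<b\le1-a$ and $0<T\le1$,
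and constants depend only on $a$, $b$ and $\theta$.

\begin{lemm}\label{time}
For $g\in L^2(\R)$ we have
$\big\|\theta_T(t)\int_0^tg\big\|_{H^b}\lesssim T^{1-a-b}\|g\|_{H^{-a}}$.
\end{lemm}

\pf Suppose first that $T=1$, and let $G(t)=\int_0^tg$. Since $a<1/2$,
characteristic functions of intervals of length at most $2$ are bounded in
$H^a$. Hence $|G(t)|\lesssim\|g\|_{H^{-a}}$ for $|t|\le2$. Multiplication by
$\theta$ is bounded on $H^{-a}$, so
\[
\|\theta G\|_{H^b}\le\|\theta G\|_{H^{-a}}+\|(\theta G)'\|_{H^{-a}}
\le\|\theta G\|_{L^2}+\|\theta'G\|_{L^2}+\|\theta g\|_{H^{-a}}
\lesssim\|g\|_{H^{-a}}.
\]
In general $\theta_T(t)\int_0^tg=Th(t/T)$ with
$h(t)=\theta(t)\int_0^tg(Tt')\,dt'$. Apply the case $T=1$ to $h$, and use
$\|h(\cdot/T)\|_{H^b}\le T^{1/2-b}\|h\|_{H^b}$ and
$\|g(T\cdot)\|_{H^{-a}}\le T^{-1/2-a}\|g\|_{H^{-a}}$. Both follow from
$\jb{T\tau}\ge T\jb{\tau}$. \fim

\begin{lemm}\label{linear}
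For $s\in\R$ and $F\in L^2(\R^2)$,
\begin{enumerate}
\item[$(i)$] $\|\theta V\Phi\|_{X_{s,b}}\lesssim\|\Phi\|_s$;
\item[$(ii)$] $\big\|\theta_T(t)\int_0^t\sin((t-t')\gamma(D))F(t')\,dt'
\big\|_{X_{s,b}}\lesssim T^{1-a-b}\|F\|_{X_{s,-a}}$;
\item[$(iii)$] $X_{s,b}\subset C(\R:H^s)$ and
$\sup_t\|u(t)\|_{H^s}\lesssim\|u\|_{X_{s,b}}$.
\end{enumerate}
\end{lemm}

\pf Take the Fourier transform in $x$, fix $\xi\ne0$, and write
$\gamma=\gamma(\xi)$. For a function $h$ of $t$ put
$[h]_r=\|\jb{|\tau|-\gamma}^r\widehat h\|_{L^2_\tau}$. Because
$||\tau|-\gamma|=\min_\pm|\tau\pm\gamma|$,
\[
[e^{\pm it\gamma}h]_b\le\|h\|_{H^b},\qquad
\|e^{\pm it\gamma}h\|_{H^{-a}}\le[h]_{-a}.
\]
Expand the sines and cosines into exponentials. The first inequality and
$|\xi|/\gamma\sim\jb{\xi}^{-1}$ give
\[
[\theta\,\widehat{V\Phi}(\cdot,\xi)]_b
\lesssim|\widehat\phi(\xi)|+\jb{\xi}^{-1}|\widehat\psi(\xi)|.
\]
The two inequalities and Lemma \ref{time} give
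\[
\Big[e^{\pm it\gamma}\theta_T(t)\int_0^te^{\mp it'\gamma}h(t')\,dt'\Big]_b
\lesssim T^{1-a-b}[h]_{-a}.
\]
Finally, $\sup_t|h(t)|\lesssim\|\widehat h\|_{L^1}\lesssim[h]_b$ by the
Cauchy-Schwarz inequality, as $b>1/2$. Multiplying these three bounds by
$\jb{\xi}^s$ and taking $L^2_\xi$ norms yields the three estimates. Continuity
in $(iii)$ follows from the density of $\mathcal S(\R^2)$. \fim

\section{Bilinear estimates}

For $\zeta=(\tau,\xi)$ let $\sigma(\zeta)=\jb{|\tau|-\xi^2}$. As observed in
\cite{F}, $\sigma\sim\jb{|\tau|-\gamma(\xi)}$, because
$\xi^2\le\gamma(\xi)\le\xi^2+1/2$. We may therefore compute the $X_{s,b}$ norms
with $\sigma$. Given points $\zeta_j=(\tau_j,\xi_j)$, we write
$\sigma_j=\sigma(\zeta_j)$.

\begin{lemm}\label{pointwise}
If $0<a\le1$ and $\zeta_0+\zeta_1+\zeta_2=0$, then
\begin{equation}\label{key}
m(\xi_0)\left(\frac{\jb{\xi_1}\jb{\xi_2}}{\jb{\xi_0}}\right)^{a/2}
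\le\sigma_0^a+\sigma_1^a+\sigma_2^a.
\end{equation}
\end{lemm}

\pf Order the indices so that $|\xi_i|\ge|\xi_j|\ge|\xi_l|$. Then
$|\xi_i|=|\xi_j|+|\xi_l|$ and $|\tau_i|\le|\tau_j|+|\tau_l|$, whence
\[
|\xi_i\xi_l|\le2|\xi_j\xi_l|=\xi_i^2-\xi_j^2-\xi_l^2
\le(\xi_i^2-|\tau_i|)+(|\tau_j|-\xi_j^2)+(|\tau_l|-\xi_l^2)
\le\sigma_0+\sigma_1+\sigma_2-3.
\]
By symmetry we may assume $|\xi_1|\le|\xi_2|$. The smaller of $|\xi_0|$ and
$|\xi_1|$ is then $|\xi_l|$, so $|\xi_0\xi_1|\le|\xi_i\xi_l|$. By
$\jb{\xi_2}\le\jb{\xi_0}\jb{\xi_1}$ and \eqref{m}, the left side of \eqref{key}
is at most
\[
m(\xi_0)\jb{\xi_1}^a\le\big(m(\xi_0)\jb{\xi_1}\big)^a\le(1+|\xi_0\xi_1|)^a
\le(\sigma_0+\sigma_1+\sigma_2)^a\le\sigma_0^a+\sigma_1^a+\sigma_2^a.
\]
\fim

\begin{lemm}\label{product}
If $a>1/4$ and $b>1/2$, then
$\|(\sigma^{-b}f)*(\sigma^{-a}g)\|_{L^2(\R^2)}\lesssim\|f\|_{L^2}\|g\|_{L^2}$.
\end{lemm}

\pf Cutting at $\tau=0$, we may assume that each of $f,g$ is supported in a
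half-plane $\pm\tau\ge0$. Since $\sigma$ is even, replacing $f(\zeta)$ by
$\overline{f(-\zeta)}$ conjugates the inverse Fourier transform of
$\sigma^{-b}f$. As $|\bar uv|=|uv|$, Plancherel's theorem shows that this changes
neither side of the inequality. The same applies to $g$. So we may assume that
both are supported in $\tau\ge0$, where $\sigma=\jb{\tau-\xi^2}$.

By the Cauchy-Schwarz inequality,
$|(\sigma^{-b}f)*(\sigma^{-a}g)|^2\le I\cdot(|f|^2*|g|^2)$, with
\[
I(\tau,\xi)=\iint\frac{d\tau_1\,d\xi_1}
{\jb{\tau_1-\xi_1^2}^{2b}\jb{\tau-\tau_1-(\xi-\xi_1)^2}^{2a}}
=\int\frac{1}{\jb{\lambda}^{2b}}\int\frac{dy}{\jb{2(y^2-A)}^{2a}}\,d\lambda .
\]
Here $\lambda=\tau_1-\xi_1^2$, $y=\xi_1-\xi/2$ and $A=(\tau-\lambda)/2-\xi^2/4$.
With $y_0=\sqrt{\max\{A,0\}}$ we have $|y^2-A|\ge(|y|-y_0)^2$. The inner
integral is thus at most $2\int(1+y^2)^{-2a}dy<\infty$. Hence $I\lesssim1$, and
integration in $(\tau,\xi)$ finishes the proof. \fim

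\pf[Proof of Theorem \ref{T1}] Up to a constant, $\widetilde{uv}$ is the
convolution $\widetilde u*\widetilde v$. We estimate
$|\widetilde u|*|\widetilde v|$, which also shows that the convolution converges
absolutely almost everywhere. Let $f_1=\sigma^b\jb{\xi}^s|\widetilde u|$ and
$f_2=\sigma^b\jb{\xi}^s|\widetilde v|$. By duality it suffices to show that, for
$0\le f_0\in L^2(\R^2)$,
\[
W=\int_{\zeta_0+\zeta_1+\zeta_2=0}m(\xi_0)
\left(\frac{\jb{\xi_1}\jb{\xi_2}}{\jb{\xi_0}}\right)^{-s}
\frac{f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2)}{\sigma_0^a\sigma_1^b\sigma_2^b}
\,d\zeta_1d\zeta_2
\lesssim\|f_0\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
The quotient in parentheses is at least $1$, and $-s\le a/2$. So Lemma
\ref{pointwise}, together with $\sigma_j^a\le\sigma_j^b$, gives
\[
W\le\int_{\zeta_0+\zeta_1+\zeta_2=0}
\left(\frac1{\sigma_1^b\sigma_2^a}+\frac1{\sigma_2^b\sigma_0^a}
+\frac1{\sigma_1^b\sigma_0^a}\right)
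f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1d\zeta_2 .
\]
Each of the three terms pairs one of the functions $f_j(-\,\cdot)$ with a
convolution of the other two, weighted as in Lemma \ref{product}. That lemma and
the Cauchy-Schwarz inequality give the required bound. \fim

\begin{coro}\label{weight}
Let $J=(1+\e|D|)^k$ with $k\ge0$ and $0<\e\le1$. For $a,b,s,c$ as in Theorem
\ref{T1},
\[
\|JM(uv)\|_{X_{s,-a}}\le c\,\|Ju\|_{X_{s,b}}\|Jv\|_{X_{s,b}}.
\]
\end{coro}

\pf Use $1+\e|\xi_1+\xi_2|\le(1+\e|\xi_1|)(1+\e|\xi_2|)$, and apply \eqref{BE}
to the functions whose Fourier transforms are $|\widetilde{Ju}|$ and
$|\widetilde{Jv}|$. \fim

\section{Sharpness of the bilinear estimate}

This section is not needed for Theorem \ref{T3}. The example is a variant of
those in \cite{KPV,F}.

\medskip
\pf[Proof of Theorem \ref{T2}] For large $N$, let $\widetilde u$ and
$\widetilde v$ be the characteristic functions of
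\[
\{N\le\xi_1\le N+1,\ |\tau_1-\xi_1^2|\le1\}\quad\text{and}\quad
\{-N-3\le\xi_2\le-N-2,\ |\tau_2+\xi_2^2|\le1\}.
\]
Then $\|u\|_{X_{s,b}}\sim\|v\|_{X_{s,b}}\sim N^s$ and
$\int\widetilde u*\widetilde v=4$. On the support of $\widetilde u*\widetilde v$
we have $-3\le\xi\le-1$ and $\tau=\xi(\xi_1-\xi_2)+O(1)=2N\xi+O(1)$. This set
has area $O(1)$, so $\|\widetilde u*\widetilde v\|_{L^2}\gtrsim1$. On it
$m(\xi)\sim\jb{\xi}\sim1$ and $\sigma\sim N$. Thus \eqref{BE} implies
$N^{-a}\lesssim N^{2s}$, which forces $s\ge-a/2$. \fim

\section{Local well-posedness}

\pf[Proof of Theorem \ref{T3}] Choose $a$ with $\max\{1/4,-2s\}<a<1-b$, and put
$\delta=1-a-b>0$. Then $a<1/2$, and the results of Sections 2 and 3 apply.

Let $P_n$ be the projection onto $|\xi|\le n$. If $u\in X_{s,b}$, then
$P_nu\to u$ in $X_{s,b}$, and $P_nu$ is bounded and square integrable on $\R^2$.
Hence $B(P_nu,P_nv)$ is an ordinary integral. By Lemma \ref{linear}$(ii)$ and
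Theorem \ref{T1}, for $0<T\le1$ the sequence $\theta_TB(P_nu,P_nv)$ converges in
$X_{s,b}$ to a limit $B_T(u,v)$, which is bilinear and symmetric. By Lemma
\ref{linear}$(iii)$, $B(P_nu,P_nv)$ converges in $C([0,T]:H^s)$. This defines
$B(u,v)$ on $[0,T]$, where it equals $B_T(u,v)$ and depends only on the
restrictions of $u$ and $v$ to $[0,T]$.

The operator $J$ of Corollary \ref{weight} commutes with the linear flow, so
that corollary and Lemma \ref{linear} give
\begin{equation}\label{two}
\|J\theta V\Phi\|_{X_{s,b}}\le c_0\|J\Phi\|_s,\qquad
\|JB_T(u,v)\|_{X_{s,b}}\le c_0T^\delta\|Ju\|_{X_{s,b}}\|Jv\|_{X_{s,b}},
\end{equation}
with $c_0$ \emph{independent of $k$, $\e$ and $T$}. We fix
\[
T=\min\{1,(24c_0^2R)^{-1/\delta}\}.
\]

\begin{enumerate}
\item \textit{Existence and persistence.} Given $s'\ge s$ and $R'$, take
$k=s'-s$. If $k>0$, then $(1+x)^k\le2+C_kx^k$ for $x\ge0$, so
$\|J\Phi\|_s\le2\|\Phi\|_s+C_k\e^k\|\Phi\|_{s'}$. We may therefore fix $\e$ so
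small that
\[
\|J\Phi\|_s\le3R\qquad\text{for all }\Phi\in\mathcal D.
\]
If $k=0$, then $J$ is the identity and this bound is trivial. Since
$\e\jb{\xi}\le1+\e|\xi|\le\jb{\xi}$, the norms $\|Ju\|_{X_{s,b}}$ and
$\|J\Phi\|_s$ are equivalent to $\|u\|_{X_{s',b}}$ and $\|\Phi\|_{s'}$.

For $\Phi\in\mathcal D$ consider $\Gamma u=\theta V\Phi+B_T(u,u)$ on the closed
ball $\{u\in X_{s',b}:\|Ju\|_{X_{s,b}}\le6c_0R\}$. For $u,v$ in this ball,
\eqref{two} yields
\begin{align*}
\|J\Gamma u\|_{X_{s,b}}&\le3c_0R+36c_0^3R^2T^\delta\le6c_0R,\\
\|J(\Gamma u-\Gamma v)\|_{X_{s,b}}&=\|JB_T(u+v,u-v)\|_{X_{s,b}}
\le\tfrac12\|J(u-v)\|_{X_{s,b}}.
\end{align*}
So $\Gamma$ has a fixed point in the ball. Its restriction to $[0,T]$ solves
\eqref{INT}, and it belongs to $C([0,T]:H^{s'})\cap X^T_{s',b}$ by Lemma
\ref{linear}$(iii)$. The case $s'=s$, $R'=R$ is the existence claim in $(i)$.

\item \textit{Lipschitz dependence.} If $u_1,u_2$ are the fixed points for
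$\Phi_1,\Phi_2\in\mathcal D$, the same estimates give
\[
\|J(u_1-u_2)\|_{X_{s,b}}\le c_0\|J(\Phi_1-\Phi_2)\|_s
+\tfrac12\|J(u_1-u_2)\|_{X_{s,b}}.
\]
Absorbing the last term and using Lemma \ref{linear}$(iii)$ gives the Lipschitz
bound in $(ii)$. The next step shows that the solution on $[0,T]$ does not
depend on the choice of $s'$ and $R'$.

\item \textit{Uniqueness.} We follow the argument of \cite{BOP} used in
\cite{F}. Suppose that $u,v\in X_{s,b}$ solve \eqref{INT} on $[0,T]$ with the
same data. Put $w=u-v$ and $z=u+v$, so that $w=B(z,w)$ on $[0,T]$ and $w(0)=0$.
Let $[0,t_0]$ be the largest initial subinterval of $[0,T]$ on which $w=0$, and
suppose that $t_0<T$. The integrals defining $B(P_nz,P_nw)$ may be started at
$t_0$, and time translation preserves the $X_{s,b}$ norm. So we may assume that
$t_0=0$, with $T-t_0$ in place of $T$.

Let $0<\eta\le T$. If $w'\in X_{s,b}$ agrees with $w$ on $[0,\eta]$, then so
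does $B_\eta(z,w')$. Applying \eqref{two} with $k=0$ and taking the infimum over
$w'$, we get
\[
\|w\|_{X^\eta_{s,b}}\le c_0\eta^\delta\|z\|_{X_{s,b}}\|w\|_{X^\eta_{s,b}}.
\]
For small $\eta$ this forces $\|w\|_{X^\eta_{s,b}}=0$. By Lemma
\ref{linear}$(iii)$, $w=0$ on $[0,\eta]$, contrary to the choice of $t_0$.
\fim
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BOP} D.~Bekiranov, T.~Ogawa, and G.~Ponce. Interaction equations for
short and long dispersive waves. {\em J. Funct. Anal.}, 158:357--388, 1998.

\bibitem{BS} J.~L. Bona and R.~L. Sachs. Global existence of smooth solutions
and stability of solitary waves for a generalized Boussinesq equation.
{\em Comm. Math. Phys.}, 118:15--29, 1988.

\bibitem{B} J.~Bourgain. Fourier transform restriction phenomena for certain
lattice subsets and applications to nonlinear evolution equations, I and II.
{\em Geom. Funct. Anal.}, 3:107--156, 209--262, 1993.

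\bibitem{CS} M.~Chen and M.~Shan. Endpoint well-posedness for the Boussinesq
equation. arXiv:2610.34793, 2026.

\bibitem{CT} E.~Compaan and N.~Tzirakis. Well-posedness and nonlinear smoothing
for the ``good'' Boussinesq equation on the half-line. arXiv:1611.09255, 2016.

\bibitem{FG} Y.-F. Fang and M.~G. Grillakis. Existence and uniqueness for
Boussinesq type equations on a circle. {\em Comm. Partial Differential
Equations}, 21:1253--1277, 1996.

\bibitem{F} L.~G. Farah. Local solutions in Sobolev spaces with negative indices
for the ``good'' Boussinesq equation. {\em Comm. Partial Differential
Equations}, 34:52--73, 2009. Theorem numbers refer to arXiv:0805.2720.

\bibitem{FS} L.~G. Farah and M.~Scialom. On the periodic ``good'' Boussinesq
equation. arXiv:0906.3915, 2009.

\bibitem{GW} D.-A. Geba and E.~Witz. Revisited bilinear Schr\"odinger estimates
with applications to generalized Boussinesq equations. arXiv:1912.11653, 2019.

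\bibitem{G} J.~Ginibre. Le probl\`eme de Cauchy pour des EDP semi-lin\'eaires
p\'eriodiques en variables d'espace (d'apr\`es Bourgain). {\em Ast\'erisque},
237:163--187, 1996.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, and G.~Velo. On the Cauchy problem for
the Zakharov system. {\em J. Funct. Anal.}, 151:384--436, 1997.

\bibitem{HG} B.~Harrop-Griffiths. On the long wave limit of the good Boussinesq
equation. arXiv:2610.24831, 2026.

\bibitem{KPV} C.~E. Kenig, G.~Ponce, and L.~Vega. Quadratic forms for the 1-D
semilinear Schr\"odinger equation. {\em Trans. Amer. Math. Soc.},
348:3323--3353, 1996.

\bibitem{K} N.~Kishimoto. Sharp local well-posedness for the ``good'' Boussinesq
equation. {\em J. Differential Equations}, 254:2393--2433, 2013.
arXiv:1203.6374.

\bibitem{KT} N.~Kishimoto and K.~Tsugawa. Local well-posedness for quadratic
nonlinear Schr\"odinger equations and the ``good'' Boussinesq equation.
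{\em Differential Integral Equations}, 23:463--493, 2010.

\bibitem{L} F.~Linares. Global existence of small solutions for a generalized
Boussinesq equation. {\em J. Differential Equations}, 106:257--293, 1993.

\bibitem{T} T.~Tao. Multilinear weighted convolution of $L^2$ functions, and
applications to nonlinear dispersive equations. {\em Amer. J. Math.},
123:839--908, 2001.

\end{thebibliography}
\end{document}
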